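\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\sndp}{\textsc{$p$-Weighted SNDP}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\prof}{\mathrm{prof}}
\newcommand{\torso}{\mathrm{torso}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Fout}{F_{\mathrm{out}}}

\title{On finding survivable subgraphs with arbitrary demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the \textsc{Survivable Network Design Problem} (SNDP) prescribes a number $r_{uv}$ of disjoint paths for each pair of vertices of an edge-weighted graph. Its deletion version asks for a heaviest set of at most $k$ edges whose removal leaves every demand satisfied. Basavaraju, Misra, Ramanujan and Saurabh gave a fixed-parameter algorithm for uniform edge-connectivity demands and asked about the general problem. General demands were later shown to be $\mathsf{W}[1]$-hard on digraphs. We prove the following.
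\begin{quote}
\emph{On undirected graphs, the deletion version of SNDP can be solved deterministically in time $2^{(k+r)^{O(1)}}n^{O(1)}$, where $r$ is the largest demand.}
\end{quote}
The weights, the demands and the number of terminals are arbitrary, and the result covers edge-, element- and vertex-connectivity. The algorithm removes the demands one value at a time and replaces them by constraints that barely cross small cuts. For vertex-connectivity we also show that the problem is $\mathsf{W}[1]$-hard parameterized by $k$ alone, and that it has no polynomial compression parameterized by $k+r$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{abstract}

\section{Introduction}

In a communication network, some pairs of nodes must stay connected after several failures, others need a single route, and many nodes are only relays. The \textsc{Survivable Network Design Problem} (SNDP) models this by giving each pair $u,v$ its own demand $r_{uv}$, and asks for a cheapest subgraph with $r_{uv}$ disjoint $u$-$v$ paths for all pairs. The paths may be required to be edge-disjoint (\emph{edge-connectivity}), to share no edge and no non-terminal (\emph{element-connectivity}), or to be internally vertex-disjoint (\emph{vertex-connectivity}). SNDP contains \textsc{Steiner Tree}, \textsc{Steiner Forest} and \textsc{Hamiltonian Cycle}, and it has a central place in the theory of approximation algorithms~\cite{Jain}.

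Basavaraju, Misra, Ramanujan and Saurabh~\cite{BMRS} studied SNDP parameterized by the number $k$ of edges that are \emph{discarded}. They solved the case where every pair demands $\lambda$ edge-disjoint paths, in time $2^{O(k\log(k\lambda))}n^{O(1)}$. Their concluding section asks about demands confined to a set of terminals, about vertex-connectivity, and finally about the unrestricted problem, which is the following.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\sndp\hfill\textbf{Parameters:} $k$ and $r=\max_{u,v} r_{uv}$\\
\textbf{Input:} An undirected graph $G$, weights $w:E(G)\to\mathbb R_{\ge0}$, integer demands $r_{uv}$ that $G$ satisfies, and an integer $k$.\\
\textbf{Task:} Find a set $F$ of at most $k$ edges, of maximum weight, such that $G-F$ satisfies all demands.
\end{minipage}}
\medskip

\noindent
Our main result is that this problem is fixed-parameter tractable.

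\begin{theorem}\label{thm:main}
For edge-, element- and vertex-connectivity, \sndp{} can be solved by a deterministic algorithm in time $2^{(k+r)^{O(1)}}n^{O(1)}$, where $n$ is the size of $G$.
\end{theorem}

The proof also allows integer capacities on edges and vertices, and it allows $F$ to be restricted to a given set of edges. Weights are only added and compared. Theorem~\ref{thm:main} answers questions (b) and (e) of~\cite{BMRS}, and their vertex-connectivity versions from question (d), for the parameter $k+r$. As in~\cite{BMRS}, the connectivity requirement enters the exponential part of the running time. For vertex-connectivity this cannot be avoided, and the polynomial compression of~\cite{BMRS} does not carry over either.

\begin{theorem}\label{thm:hard}
For vertex-connectivity, consider the problem of deciding whether some $k$ edges can be deleted without violating a demand. It is $\mathsf{W}[1]$-hard parameterized by $k$. It has no polynomial compression parameterized by $k+r$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.
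\end{theorem}

We do not determine whether the parameter $k$ alone suffices for edge- or element-connectivity.

\paragraph{Related work.}
Later work on the deletion problem has concentrated on uniform demands. Bang-Jensen et al.~\cite{SODA18} handled uniform vertex-connectivity in digraphs, and proved that general demands are $\mathsf{W}[1]$-hard in digraphs. For undirected graphs, Gutin, Ramanujan, Reidl and Wahlstr\"om~\cite{GRRW} solved the weighted problem for biconnectivity. Using the meta-theorem of~\cite{LRSZ}, they also gave a non-uniform algorithm for higher vertex-connectivity in unweighted graphs. Bang-Jensen, Klinkby, Misra and Saurabh~\cite{ESA23} later found an explicit algorithm for uniform vertex-connectivity. The unweighted case with $r=1$ follows from the algorithm of Feldmann and Lampis~\cite{FL} for \textsc{Steiner Forest} parameterized by feedback edge set. We know of no earlier fixed-parameter algorithm for general demands with $r\ge 2$.

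Other parameters have also been considered. Feldmann, Mukherjee and van Leeuwen~\cite{FML} parameterize SNDP by the number of edges that are kept. Marx and V\'egh~\cite{MV}, Carmesin and Ramanujan~\cite{CR}, and Korhonen and Thorup~\cite{KT26} parameterize uniform connectivity augmentation by the number of edges that are added.

Our algorithm uses recursive understanding and its combination with colour coding~\cite{KT11,CCHPP}, the torso operation as in~\cite{MOR}, and the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}. What we add is a way to apply these tools when unboundedly many demands cross a small cut.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} contains definitions and tools. Section~\ref{sec:unb} treats unbreakable instances. Section~\ref{sec:gen} reduces general instances to unbreakable ones and proves Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:conc} lists open problems.

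\section{An overview of our results}\label{sec:overview}

For uniform edge-connectivity, a large supply of individually removable edges yields a solution or an edge that can be exchanged for another one~\cite{BMRS}. General demands prevent such exchanges. Take a cycle $u_1\dots u_nv_n\dots v_1$ and demand one path between $u_i$ and $v_i$ for each $i$. Any single edge can be removed, but the only removable pairs are $\{u_iu_{i+1},v_iv_{i+1}\}$. So no edge of a solution with $k=2$ has a substitute.

Dynamic programming over small cuts also meets an obstacle, because a cut with two edges may separate $n$ demands. Indeed, \textsc{Steiner Forest} is $\mathsf{NP}$-hard on graphs of treewidth three~\cite{BHM}. One can add the demands to the graph as auxiliary edges and recurse only on small cuts of the result. This ends in a piece that is well connected with the auxiliary edges, but that may still have many small cuts without them.

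We use the following observation to continue from such a piece.
\begin{quote}
$(\star)$ Suppose that all demands are at least $j$ and that $F$ is a solution. Then a cut of cost less than $j$ in $G-F$ separates no demand. It is therefore also a small cut of the auxiliary graph.
\end{quote}
In a well-connected piece, it follows that no cut of cost less than $j$ in $G-F$ has a large connected set on both sides. We may add this as a requirement without losing any solution. Once it is imposed, a demand of value exactly $j$ can be violated only by cutting off a small connected set. These violations give conflicts of bounded degree between edges, and colour coding removes them.

The demands of value $j$ can now be discarded. In their place we keep the new requirement, which we express by \emph{block constraints}. A block is a small set of vertices, and every small cut splits only a few blocks. All remaining demands are at least $j+1$, so we can decompose again using fewer auxiliary edges. After $r$ rounds no demand is left, and a last round finds the solution greedily.

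Two choices keep the running time from becoming a tower of exponentials. First, blocks have size polynomial in $k+r$ and are rebuilt in every round. Second, the part of the graph outside a piece is summarized by two cut functions, each of which is realized by a network of polynomial size.

\section{Preliminaries}\label{sec:prelim}

We fix $k,r\ge1$ and put
\[
\Lambda=r+1,\qquad a=k+r,\qquad c=a+a(a+1)^2,\qquad p=2c+(a+1)^2,\qquad b=\Lambda p .
\]
A quantity is \emph{bounded} if it is at most $2^{a^{O(1)}}$. An algorithm is \emph{efficient} if it is deterministic and runs in time $2^{a^{O(1)}}n^{O(1)}$.

\paragraph{Networks and cuts.}
A \emph{network} is an undirected graph in which every vertex and edge has a capacity in $\{1,\dots,\Lambda\}$. The value $\Lambda$ plays the role of infinity. A set $D$ of edges is designated as the \emph{candidates} for deletion, and no two candidates are parallel. Parallel non-candidate edges are merged by adding their capacities, truncated at $\Lambda$. From now on, $n$ is the number of vertices. For a vertex set $C$, we write $N(C)$ for the set of its neighbours outside $C$.

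A \emph{cut} is an ordered partition $(L,Z,R)$ of the vertex set, with empty parts allowed. An edge \emph{crosses} the cut if it joins $L$ to $R$. The \emph{size} of the cut is $|Z|$ plus the number of crossing edges. Its \emph{cost} is the total capacity of $Z$ and the crossing edges. A set is \emph{$t$-heavy} if the subgraph it induces has a component with more than $t$ vertices. A cut is \emph{$t$-balanced} if both $L$ and $R$ are $t$-heavy.

\paragraph{Constraints.}
A \emph{pattern} is a triple $\pi=(S,M,T)$ of disjoint vertex sets, and its \emph{support} is $S\cup M\cup T$. A cut $(L,Z,R)$ \emph{extends} $\pi$ if $S\subseteq L$, $M\subseteq Z$ and $T\subseteq R$. A \emph{constraint} is a pair $(\pi,\rho)$ with an integer \emph{value} $\rho\le\Lambda$. It is \emph{violated} by any cut that extends $\pi$ and costs less than $\rho$. Exchanging $S$ and $T$ gives an equivalent constraint. A cheapest cut extending a pattern can be found by a maximum flow computation.

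By Menger's theorem, a demand $r_{uv}$ is the constraint $((\{u\},\emptyset,\{v\}),r_{uv})$. Here all edges have capacity $1$. A vertex has capacity $\Lambda$ if paths may share it, and capacity $1$ otherwise. To avoid parallel candidates, we subdivide each input edge by a vertex of capacity $\Lambda$. Both halves inherit the capacity of the edge, and one half becomes the candidate and inherits its weight.

We use two known results.

\begin{proposition}[{\cite[Lemma 1.1]{CCHPP}}, based on~\cite{NSS}]\label{prop:split}
Given an $n$-element set and integers $x,y$, one can construct in time $(x+y)^{O(\min(x,y))}n\log n$ a family of $(x+y)^{O(\min(x,y))}\log n$ subsets with the following property. For all disjoint subsets $U,U'$ with $|U|\le x$ and $|U'|\le y$, some member contains $U$ and avoids $U'$.
\end{proposition}

\begin{proposition}[{\cite[Corollary 1 of the arXiv version]{KW}}]\label{prop:cover}
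For every graph $H$ and $Y\subseteq V(H)$, there is a set of $O(|Y|^3)$ vertices that contains a minimum $(S,T)$-vertex cut of $H-M$ for all $S,T,M\subseteq Y$. Vertex cuts may intersect $S$ and $T$.
\end{proposition}

We need only the existence of the set in Proposition~\ref{prop:cover}, so no randomness is involved.

\subsection{Structural properties of small cuts}

Let $K\subseteq V(G)$ contain the endpoints of all candidates. The network $\torso(G,K)$ is obtained from $G[K]$ by adding a non-candidate edge of capacity $\Lambda$ between any two vertices that have neighbours in a common component of $G-K$.

\begin{lemma}\label{lem:torso}
Let $G'=\torso(G,K)$ and $F\subseteq D$.
\begin{enumerate}[(i)]
\item Every cut of cost less than $\Lambda$ in $G'-F$ extends to a cut of the same cost in $G-F$.
\item Let $(L,Z,R)$ be a cut of $G$ such that $K$ contains $Z$ and the endpoints of all crossing edges. Then its cost in $G-F$ equals the cost of its restriction in $G'-F$.
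\end{enumerate}
\end{lemma}
\begin{proof}
In (i), no added edge crosses the cut, so no component of $G-K$ has neighbours in both $L$ and $R$. Put a component in $L$ if it has a neighbour in $L$, and in $R$ otherwise. In (ii), each component of $G-K$ lies within $L$ or within $R$ and has no neighbour on the opposite side. Hence no added edge crosses the restriction.
\end{proof}

For $B\subseteq V(G)$, a \emph{$B$-pattern} is a pattern with support exactly $B$. The \emph{profile} of $G$ on $B$ assigns to each $B$-pattern $\beta$ the least cost of a cut extending $\beta$, truncated at $\Lambda$. We denote this number by $\prof_G(\beta)$.

\begin{lemma}\label{lem:profile}
There is an integer $N=O((\Lambda b)^3)$, with $N\ge b$, such that the following holds. For every network $G$ and every $B\subseteq V(G)$ with $|B|\le b$, there is a network on at most $N$ vertices that contains $B$, has the same capacities on $B$, and has the same profile on $B$.
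\end{lemma}
\begin{proof}
Candidates are irrelevant here, so assume $D=\emptyset$. Build a graph $H$ with $\Lambda$ copies of each vertex of $B$. For every other vertex and for every edge, take as many copies as its capacity. Make each copy of an edge adjacent to all copies of its endpoints. Apply Proposition~\ref{prop:cover} with $Y$ the set of copies of $B$, and let $Q$ be the resulting set. Let $K$ consist of $B$, the vertices with a copy in $Q$, and the endpoints of the edges with a copy in $Q$. Then $|K|=O((\Lambda b)^3)$.

Let $\beta=(S,M,T)$ be a $B$-pattern with $\prof_G(\beta)<\Lambda$, and let $\mu$ be the capacity of $M$. After the copies of $M$ are removed from $H$, the copies of $S$ can be separated from those of $T$ by at most $\prof_G(\beta)-\mu$ vertices. Take a minimum separator inside $Q$. Copies of the same element are twins, so the separator contains all of them or none. Since it has fewer than $\Lambda$ vertices, it contains no copy of a vertex of $B$.

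Remove the corresponding vertices and edges from $G$, together with $M$. Let $Z$ be the set of removed vertices, $L$ the set of vertices still reachable from $S$, and $R$ the rest. This cut extends $\beta$, has cost at most $\prof_G(\beta)$, and meets the hypothesis of Lemma~\ref{lem:torso}(ii). Together with Lemma~\ref{lem:torso}(i), this shows that $\torso(G,K)$ has the same profile as $G$.
\end{proof}

A \emph{$t$-pocket} is a connected vertex set $C$ with $|C|\le t$ and $|N(C)|\le a$. Let $\near_t(v)$ be the union of the $t$-pockets containing $v$. Note that $u\in\near_t(v)$ if and only if $v\in\near_t(u)$, and that a vertex of a $t$-pocket has fewer than $t+a$ neighbours. If a cut has size at most $a$, then $|N(L)|\le a$, so every component of $G[L]$ with at most $t$ vertices is a $t$-pocket. The next bound is standard; see~\cite{FV}.

\begin{lemma}\label{lem:pocket}
We have $|\near_t(v)|\le\Delta_t:=t(t+a+1)^{a+1}$. For bounded $t$, the set $\near_t(v)$ can be computed efficiently.
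\end{lemma}
\begin{proof}
Grow a set from $v$ by repeatedly accepting or rejecting its first undecided neighbour. Each $t$-pocket containing $v$ arises from a sequence with fewer than $t$ acceptances and at most $a$ rejections. There are at most $\binom{t+a+1}{a+1}$ such sequences.
\end{proof}

\subsection{Instances with blocks and portals}

We fix the following bounded numbers:
\[
h=(N+1)(\Lambda+1)^{N^2},\qquad \delta=k(k+1)h^2,
\]
\[
q=2\bigl(b+2\delta+(\delta+1)^k\,3^b(6a+2)\bigr),\qquad q_1=N(q+1).
\]

\begin{definition}
Let $1\le j\le\Lambda$. A \textbf{$j$-instance} consists of a network $G$ with weighted candidates $D$, a budget $\ell\le k$, a set $P$ of at most $b$ vertices called \textbf{portals}, a family of disjoint non-empty \textbf{blocks} of at most $a+1$ vertices each, and constraints of three kinds:
\begin{itemize}
\item \textbf{demands} $((\{u\},\emptyset,\{v\}),\rho)$ with $j\le\rho\le r$;
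\item \textbf{block constraints} $((W,\emptyset,W'),j-1)$, where $W\ne W'$ are blocks and $W'\subseteq P$;
\item \textbf{portal constraints}, which have support in $P$ and arbitrary value.
\end{itemize}
A \textbf{solution} is a set $F\subseteq D$ with $|F|\le\ell$ such that no constraint is violated in $G-F$. It is \textbf{optimal} if it has maximum weight.
\end{definition}

Subsets of solutions are solutions. A $\Lambda$-instance has no demands. Call a cut \emph{cheap} if it costs less than $\Lambda$ in $G-F$ for some $F\subseteq D$ with $|F|\le\ell$. A cheap cut has size at most $r+k=a$. A cut \emph{splits} a block if the block meets both $L$ and $R$.

\begin{definition}
A $j$-instance is
\begin{itemize}
\item \textbf{sparse} if every cheap cut splits at most $a$ blocks;
\item \textbf{regular} if it is sparse and has at most $(j-1)p$ portals;
\item \textbf{unbreakable} if, for every $F\subseteq D$ with $|F|\le\ell$ such that $G-F$ satisfies the demands, every $q_1$-balanced cut of $G$ costs at least $j$ in $G-F$.
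\end{itemize}
\end{definition}

An instance of \sndp{} is a regular $1$-instance without blocks or portals.

\section{Unbreakable Instances}\label{sec:unb}

This section proves the following lemma, which removes the demands of value $j$. Its algorithm accepts any $j$-instance and never tests unbreakability.

\begin{lemma}\label{lem:A}
There is an efficient algorithm that does the following for a $j$-instance $I$.
\begin{enumerate}[(i)]
\item If $j\le r$ and $I$ has at most $b-(a+1)^2$ portals, it lists at most $2^{a^{O(1)}}\log n$ sparse $(j+1)$-instances. They have the same vertices as $I$ and at most $(a+1)^2$ additional portals. Every solution of a listed instance is a solution of $I$. If $I$ is unbreakable, then every solution of $I$ is a solution of some listed instance.
\item If $j=\Lambda$, it returns a solution of $I$ or nothing. If $I$ is unbreakable and has a solution, it returns an optimal one.
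\end{enumerate}
\end{lemma}

\paragraph{Setting up the notation.}
We assume that $\emptyset$ is a solution of $I$, since otherwise $I$ has no solution and we output nothing. Put
\[
d=q_1+a,\qquad m=(a+1)\bigl((d\Delta_{q_1})^2+1\bigr),\qquad q_2=am(1+dm).
\]
These numbers are bounded, and $q_1<m\le q_2$. We first construct small sets that detect the heavy sides of a cut.

\begin{lemma}\label{lem:blocks}
One can efficiently compute disjoint connected sets $Y_1,\dots,Y_s$ and non-empty subsets $W_i\subseteq Y_i$ with $|W_i|\le a+1$ such that every cut $(L,Z,R)$ of size at most $a$ has the following properties.
\begin{enumerate}[(i)]
\item If $L$ contains some $W_i$, then $L$ is $q_1$-heavy.
\item If $L$ is $q_2$-heavy, then $L$ contains some $Y_i$.
\item All but at most $a$ of the sets $Y_i$ lie within $L$ or within $R$.
\end{enumerate}
By symmetry, (i) and (ii) also hold for $R$.
\end{lemma}
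\begin{proof}
In this proof, pockets are $q_1$-pockets. A \emph{hub} is a vertex that lies in no pocket. Every other vertex has fewer than $d$ neighbours. For each hub $v$, take $Y_i=W_i=\{v\}$. The remaining sets $Y_i$ form a maximal family of disjoint connected sets of exactly $m$ non-hubs, chosen greedily.

Call non-hubs $u,u'$ \emph{close} if some non-hub has a neighbour in $\near_{q_1}(u)$ and a neighbour in $\near_{q_1}(u')$. A vertex is close to at most $(d\Delta_{q_1})^2$ vertices. So in each $Y_i$ of size $m$ we can greedily choose a set $W_i$ of $a+1$ vertices, no two of which are close.

(i) Suppose that $W_i\subseteq L$ and that $L$ is not $q_1$-heavy. Then every component of $G[L]$ is a pocket, so $W_i$ does not consist of a hub. For $u\in W_i$, let $C_u$ be its component in $G[L]$. The set $Y_i$ is connected and larger than $C_u$, so it contains a vertex $y_u\in N(C_u)\subseteq N(L)$. As $|N(L)|\le a$, two vertices $u\ne u'$ of $W_i$ have $y_u=y_{u'}$. These two vertices are close, a contradiction.

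(ii) Let $C$ be a component of $G[L]$ that contains no $Y_i$. Then $C$ contains no hub. Each $Y_i$ that meets $C$ also meets $N(C)$, so the part $C_0$ of $C$ covered by the sets $Y_i$ has at most $am$ vertices. By maximality, every component of $G[C\setminus C_0]$ has fewer than $m$ vertices. If $C_0$ is empty, then $|C|<m$. Otherwise each of these components has a neighbour in $C_0$, and $|C|\le am(1+dm)=q_2$.

(iii) A connected set that lies within neither $L$ nor $R$ contains a vertex of $Z$ or both endpoints of a crossing edge. The sets $Y_i$ are disjoint, so at most $a$ of them do so.
\end{proof}

Next we restrict the candidates so that only balanced cuts can cause a violation.

\begin{lemma}\label{lem:local}
One can efficiently compute a family $\mathcal D$ of at most $2^{a^{O(1)}}\log n$ subsets of $D$ with the following properties.
\begin{enumerate}[(i)]
\item Every solution of $I$ is contained in a member of $\mathcal D$.
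\item If $F\subseteq D'\in\mathcal D$ and $|F|\le\ell$, then every cut that violates a constraint of $I$ in $G-F$ is $q_2$-balanced in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{group} is a single vertex, a block of $I$, or the set $P$. Each vertex lies in at most three groups, and each group has at most $b$ vertices. For every constraint $((S,M,T),\rho)$, each of $S$ and $T$ is contained in a group.

A candidate is \emph{attached} to a group $U$ if it has an endpoint in $\near_{q_2}(u)$ for some $u\in U$. Let $J$ be the graph on $D$ in which two candidates are adjacent if they are attached to a common group. By Lemma~\ref{lem:pocket}, a candidate is attached to at most $6\Delta_{q_2}$ groups. At most $b\Delta_{q_2}(q_2+a)$ candidates are attached to one group. So the maximum degree $\Delta$ of $J$ is bounded.

Apply Proposition~\ref{prop:split} to $D$ with $x=k$ and $y=k\Delta$. For each resulting set $D_0$, let $D'$ be the union of those components of $J[D_0]$ that are solutions of $I$. These sets $D'$ form $\mathcal D$.

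(i) Let $F$ be a solution. Some $D_0$ contains $F$ and avoids $N_J(F)$. The components of $J[D_0]$ that meet $F$ are then subsets of $F$, and hence are solutions. Thus $F\subseteq D'$.

(ii) Let $(L,Z,R)$ violate $((S,M,T),\rho)$ in $G-F$. This cut is cheap, so it has size at most $a$. Suppose that it is not $q_2$-balanced. By symmetry, we may assume that $L$ is not $q_2$-heavy. Let $L'$ be the union of the components of $G[L]$ that meet $S$, and move $L\setminus L'$ to $R$. No new edge crosses, so the new cut still violates the constraint in $G-F$.

Each component of $G[L']$ is a $q_2$-pocket that meets $S$. Fix a group containing $S$. All edges of $F$ that cross the new cut are attached to this group, so they lie in one component $K$ of $J[D']$. The constraint is therefore violated in $G-K$, or already in $G$ if there are no such edges. But both $K$ and $\emptyset$ are solutions, a contradiction.
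\end{proof}

\paragraph{Proof of Lemma~\ref{lem:A}.}
Compute the sets $W_i$ and the family $\mathcal D$.

(i) Call $W_1,\dots,W_{\min(s,a+1)}$ the \emph{roots}. For each $D'\in\mathcal D$, list the following instance $I_{D'}$. It has the graph, capacities, weights and budget of $I$, and its candidates are $D'$. Its blocks are $W_1,\dots,W_s$. Its portals are $P$ together with the vertices of the roots. Its constraints are:
\begin{itemize}
\item the demands of $I$ of value greater than $j$;
\item the portal constraints of $I$;
\item $((W,\emptyset,W'),j)$ for every new block $W$ and every root $W'\ne W$.
\end{itemize}
This is a $(j+1)$-instance, and it is sparse by Lemma~\ref{lem:blocks}(iii).

Let $F$ be a solution of $I_{D'}$, and suppose that a cut $(L,Z,R)$ violates a constraint of $I$ in $G-F$. That constraint was discarded, so its value is at most $j$. Hence the cut costs less than $j$ and has size at most $a$. By Lemmas~\ref{lem:local}(ii) and~\ref{lem:blocks}(ii), each of $L$ and $R$ contains a new block. Moreover, one of the two sides contains a root. This is clear if $s\le a+1$, and otherwise it follows from Lemma~\ref{lem:blocks}(iii). That root and a block on the opposite side give a violated block constraint of $I_{D'}$, a contradiction.

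Conversely, let $I$ be unbreakable and let $F$ be a solution of $I$. Choose $D'\supseteq F$. A cut that violates a new block constraint in $G-F$ costs less than $j$, and it is $q_1$-balanced by Lemma~\ref{lem:blocks}(i). Unbreakability excludes such a cut. So $F$ is a solution of $I_{D'}$.

(ii) For each $D'\in\mathcal D$, take its $\min(\ell,|D'|)$ heaviest edges. Return the heaviest of these sets that is a solution of $I$, if there is one. Suppose that $I$ is unbreakable. Since $I$ has no demands, no $q_1$-balanced cut is cheap. By Lemma~\ref{lem:local}(ii), every subset of $D'$ with at most $\ell$ edges is then a solution. Some $D'$ contains an optimal solution, so the returned set is optimal. \qed

\section{General Instances}\label{sec:gen}

An \emph{answer} for an instance is either a solution or nothing. An answer is \emph{adequate} if it is an optimal solution whenever the instance is unbreakable and has a solution. The main lemma of this section shrinks a regular instance, given adequate answers for certain local instances.

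\begin{lemma}\label{lem:B}
Let $I$ be a regular $j$-instance with more than $q$ vertices. One can efficiently compute a vertex set $X$ and a bounded number of $j$-instances, each with at most $2|X|$ vertices and at most $(j-1)p+2c$ portals. From adequate answers for these instances, one can efficiently compute a regular $j$-instance $I'$ such that:
\begin{enumerate}[(i)]
\item $I'$ has at least $|X|/2>0$ fewer vertices than $I$;
\item every solution of $I'$ is a solution of $I$;
\item if $I$ has a solution, then some optimal solution of $I$ is a solution of $I'$.
\end{enumerate}
\end{lemma}

\subsection{Finding a piece}

The following is a variant of the search for good separations in~\cite{CCHPP}.

\begin{lemma}\label{lem:piece}
Given a simple graph $A$ with more than $q$ vertices, one can efficiently find $B_0\subseteq X\subseteq V(A)$ such that $|X|>q$, $|B_0|\le2c$, no edge joins $X\setminus B_0$ to $V(A)\setminus X$, and $A[X]$ has no $q$-balanced cut of size at most $c$.
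\end{lemma}
\begin{proof}
We first show how to find a $q$-balanced cut of size at most $c$ in a graph, if there is one. Apply Proposition~\ref{prop:split} to the set of all vertices and edges, with $x=4q+2$ and $y=c$. Each member of the family defines a subgraph, formed by its vertices and those of its edges that join two of them. For every two components of this subgraph that have more than $q$ vertices each, compute a minimum-size cut of the whole graph with one component in $L$ and the other in $R$.

Every cut computed is $q$-balanced. Suppose that $(L,Z,R)$ is a $q$-balanced cut of size at most $c$. Choose a tree on $q+1$ vertices in each of $L$ and $R$. Some member contains both trees and avoids $Z$ and the crossing edges. The components containing the two trees lie in $L$ and in $R$, so we find a cut of size at most $c$.

Now start with $X=V(A)$ and $B_0=\emptyset$. While $A[X]$ has a $q$-balanced cut $(L,Z,R)$ of size at most $c$, name its sides so that $|B_0\cap L|\le c$. Replace $X$ by $L\cup Z$. Replace $B_0$ by the union of $B_0\cap L$, the set $Z$, and the endpoints in $L$ of the crossing edges. This preserves the first three properties and decreases $|X|$.
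\end{proof}

\paragraph{Setting up the notation.}
Fix a regular $j$-instance $I$ with more than $q$ vertices. Let $A$ be the simple graph on $V=V(G)$ in which two vertices are adjacent if they are adjacent in $G$, form a demand, or lie in a common block. Take $X$ and $B_0$ from Lemma~\ref{lem:piece}, and put $B=B_0\cup P$. Then $|B|\le(j-1)p+2c\le b$.

Let $\Gin$ have vertex set $X\cup B$ and the edges of $G[X]$. Let $\Gout$ have vertex set $(V\setminus X)\cup B$ and all other edges of $G$. These networks share exactly the vertices of $B$. For $F\subseteq D$, let $\Fin$ and $\Fout$ be its parts in the two networks.

The \emph{inner cost} of a cut $(L,Z,R)$ of $\Gin$ under $\Fin$ is its cost in $\Gin-\Fin$ minus the capacity of $Z\cap B$. A cut of $G$ consists of an \emph{inner part} on $\Gin$ and an \emph{outer part} on $\Gout$ that agree on $B$. Its cost in $G-F$ is the inner cost of the inner part plus the cost of the outer part in $\Gout-\Fout$.

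A demand or block constraint is \emph{inner} if its support lies in $V(\Gin)$. A constraint is \emph{outer} if its support lies in $V(\Gout)$. Demands and blocks are cliques of $A$, and $P\subseteq B$. Hence every constraint is inner, outer, or both.

\subsection{Local instances}

Let $\mathcal H$ be the set of networks without candidates that have at most $N$ vertices, contain $B$ with its capacities from $G$, and otherwise use new vertices. Up to the names of the new vertices, $|\mathcal H|\le h$.

For $H,H'\in\mathcal H$ and $0\le\ell'\le\ell$, the \emph{local instance} $I(H,H',\ell')$ is the following $j$-instance. Its network is $G_H=\Gin\cup H$, with the candidates of $\Gin$. Its budget is $\ell'$ and its portal set is $B$. Its blocks are the blocks of $I$ contained in $V(\Gin)$. Its constraints are the inner constraints of $I$ and the portal constraints $(\beta,\prof_{H'}(\beta))$ for all $B$-patterns $\beta$. It has at most $|X|+N\le2|X|$ vertices.

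The network $H$ describes the paths that the outside offers to the piece. The network $H'$ describes the connectivity that must be maintained for the sake of the outside.

\begin{lemma}\label{lem:context}
For every solution $F$ of $I$, there is a local instance $I^*$ such that:
\begin{enumerate}[(i)]
\item $\Fin$ is a solution of $I^*$;
\item $F'\cup\Fout$ is a solution of $I$ for every solution $F'$ of $I^*$;
\item $I^*$ is unbreakable.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profile}, some $H\in\mathcal H$ has the profile of $\Gout-\Fout$ on $B$, and some $H'\in\mathcal H$ has the profile of $G-F$ on $B$. Let $I^*=I(H,H',|\Fin|)$. The choice of $H$ gives the following fact, for any set $F'$ of candidates of $\Gin$.
\begin{quote}
$(\dagger)$ For each cut of $\Gin$, the least cost of an extension to $G_H-F'$ and the least cost of an extension to $G-(F'\cup\Fout)$ agree after truncation at $\Lambda$.
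\end{quote}
In particular, a constraint with support in $V(\Gin)$ holds in one of these two networks if and only if it holds in the other.

(i) All constraints of $I^*$ hold in $G-F$, so they hold in $G_H-\Fin$.

(ii) We have $|F'\cup\Fout|\le\ell$. By $(\dagger)$, the network $G'=G-(F'\cup\Fout)$ satisfies all constraints of $I^*$, including the inner constraints of $I$. Suppose that a cut $\varphi$ violates an outer constraint in $G'$, and let $\beta$ be its restriction to $B$. The portal constraints of $I^*$ give
\[
\prof_{G-F}(\beta)\le\prof_{G'}(\beta)<\Lambda .
\]
The networks $G-F$ and $G'$ have the same outer part. So the least inner cost of a cut extending $\beta$ is no larger under $\Fin$ than under $F'$. Replace the inner part of $\varphi$ by a cut that attains this minimum under $\Fin$. The result violates the same outer constraint in $G-F$, a contradiction.

(iii) Let $F'$ be a set of at most $|\Fin|$ candidates such that $G_H-F'$ satisfies the demands of $I^*$. Suppose that $\varphi=(L,Z,R)$ is a $q_1$-balanced cut of $G_H$ that costs less than $j$ in $G_H-F'$. We show that its restriction to $X$ contradicts Lemma~\ref{lem:piece}.

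By $(\dagger)$, the restriction of $\varphi$ to $\Gin$ extends to a cheap cut of $I$. That cut has size at most $a$, and it splits at most $a$ blocks because $I$ is sparse. Thus $Z\cap X$ and the crossing edges of $G[X]$ contribute at most $a$ to the size of the restriction in $A[X]$. Edges inside blocks contribute at most $a(a+1)^2$. Demands contribute nothing, since a demand with both ends in $X$ belongs to $I^*$, has value at least $j$, and holds in $G_H-F'$. So the restriction has size at most $c$ in $A[X]$.

Let $C$ be a component of $G_H[L]$ with more than $q_1=N(q+1)$ vertices. Then $|C\cap X|>Nq$. A vertex of $X\setminus B$ has the same neighbours in $G_H$ as in $G[X]$. Hence each component of $G[C\cap X]$ meets $B$ or equals $C$. There are therefore at most $N$ such components, and one of them has more than $q$ vertices. The same argument applies to $R$. So the restriction is $q$-balanced in $A[X]$, which is the required contradiction.
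\end{proof}

\subsection{Shrinking the piece}

\begin{lemma}\label{lem:shrink}
Let $D^*$ be a set of at most $\delta$ candidates of $\Gin$. One can efficiently compute a regular $j$-instance $I'$ whose vertices are $V\setminus X$ and at most $q/2$ vertices of $X$, and whose solutions are exactly the solutions $F$ of $I$ with $\Fin\subseteq D^*$.
\end{lemma}
\begin{proof}
Mark $B$ and the endpoints of the edges in $D^*$. For every $F'\subseteq D^*$ with $|F'|\le\ell$ and every $B$-pattern $\beta$, compute the following by maximum flows. Inner costs are taken under $F'$.
\begin{enumerate}[(1)]
\item A cut of $\Gin$ that extends $\beta$ and has minimum inner cost.
\item An inner constraint $(\pi,\rho)$ and a cut of $\Gin$ extending both $\pi$ and $\beta$, chosen together to maximize $\rho$ minus the inner cost. If such a pair exists, mark the constraint and its support.
\end{enumerate}
Whenever one of these cuts $(L,Z,R)$ has inner cost less than $\Lambda$, mark $Z$ and the endpoints of its crossing edges in $\Gin$. Each cut adds at most $2a$ marked vertices outside $B$, and each support adds at most $2a+2$. So at most $b+2\delta+(\delta+1)^k3^b(6a+2)=q/2$ vertices are marked.

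Let $K$ consist of $V\setminus X$ and the marked vertices. Withdraw the candidate status of the edges of $\Gin$ outside $D^*$. The network of $I'$ is $G'=\torso(G,K)$. We keep the budget, the portals, the blocks contained in $K$, all outer constraints, and the marked inner constraints. By Lemma~\ref{lem:torso}(i), each cheap cut of $I'$ extends to a cheap cut of $I$. Hence $I'$ is regular.

Let $F$ be a set of at most $\ell$ candidates of $I'$. By Lemma~\ref{lem:torso}(i), a violation of a constraint of $I'$ in $G'-F$ gives a violation in $G-F$.

Conversely, let $\varphi$ violate a constraint $\gamma$ of $I$ in $G-F$, and let $\beta$ be its restriction to $B$. Consider the cuts computed for $\Fin$ and $\beta$. If $\gamma$ is outer, replace the inner part of $\varphi$ by the cut from (1). The result still violates $\gamma$. Otherwise replace the inner part by the cut from (2). The difference between value and cost does not decrease when we pass from $\gamma$ to the constraint marked in (2), so that constraint is violated.

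In both cases we obtain a cut that violates a constraint of $I'$ in $G-F$, and whose inner part is a computed cut of inner cost less than $\Lambda$. Its set $Z$ and the endpoints of its crossing edges lie in $K$. By Lemma~\ref{lem:torso}(ii), the same constraint is violated in $G'-F$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:B}.}
Output $X$ and the at most $(k+1)h^2$ local instances. Given adequate answers, let $D^*$ be their union, so that $|D^*|\le\delta$. Apply Lemma~\ref{lem:shrink}. This gives (ii), and it gives (i) because $|X|>q$.

For (iii), let $F$ be an optimal solution of $I$ and take $I^*$ from Lemma~\ref{lem:context}. This instance is unbreakable and has the solution $\Fin$. So its answer $F'\subseteq D^*$ weighs at least as much as $\Fin$. Then $F'\cup\Fout$ is an optimal solution of $I$, and it is a solution of $I'$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
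By downward induction on $j$, we give an algorithm that finds an optimal solution of a regular $j$-instance or reports that there is none. The theorem is the case $j=1$.

While the instance has more than $q$ vertices, shrink it by Lemma~\ref{lem:B}. Adequate answers for the local instances come from Lemma~\ref{lem:A}. If $j=\Lambda$, part (ii) supplies them directly. If $j\le r$, a local instance has at most $(j-1)p+2c\le b-(a+1)^2$ portals, so part (i) applies. It lists sparse $(j+1)$-instances with at most $jp$ portals, and these are regular. We solve them recursively and take the heaviest solution found. Once at most $q$ vertices remain, there are at most $q^2$ candidates, and we try all sets of at most $k$ of them.

It remains to bound the running time. A call on $n'$ vertices spends time $2^{a^{O(1)}}(n')^{O(1)}$ outside its recursive calls. Each of its pieces $X$ removes at least $|X|/2$ vertices, so the sizes of its pieces sum to at most $2n'$. Each piece gives rise to at most $2^{a^{O(1)}}\log(2n')$ recursive calls, each on at most $2|X|$ vertices.

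Thus every instance has at most $2^\Lambda n$ vertices. The total number of vertices over all calls grows by a factor of at most $2^{a^{O(1)}}\log n$ from one level to the next. There are $\Lambda$ levels, and $(\log n)^\Lambda\le\Lambda^{O(\Lambda)}n$. The total running time is therefore $2^{a^{O(1)}}n^{O(1)}$. \qed

\section{Lower Bounds for Vertex-Connectivity}\label{sec:hard}

Both parts of Theorem~\ref{thm:hard} follow from one construction. It adds common neighbours to a demand pair in order to control which vertices its paths can use, a familiar device in reductions to vertex-connectivity problems~\cite{LN}.

\begin{lemma}\label{lem:compose}
Let $\Gamma_1,\dots,\Gamma_\tau$, with $\tau\ge3$, be graphs on $\{1,\dots,n\}$, each with $m\ge2$ edges and no isolated vertex. In polynomial time one can construct a graph $G$ and vertex-connectivity demands of value $O(n+m)$, satisfied by $G$, with the following property. For each $k$, some $k$ edges can be deleted without violating a demand if and only if some $\Gamma_i$ has an independent set of size $k$.
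\end{lemma}
\begin{proof}
Take disjoint vertex sets $J_1,\dots,J_\tau$ of size $2m+1$, with indices modulo $\tau$. Gadget $i$ contains a path
\[
z_0\,x_1\,y_1\,z_1\,x_2\,y_2\,z_2\cdots x_n\,y_n\,z_n ,
\]
whose edges $x_vy_v$ are called \emph{special}. Join $z_0$ to all of $J_i$, and join $z_n$ to all of $J_{i+1}$. For each edge $e=uv$ of $\Gamma_i$, add a vertex $s_e$ adjacent to $x_u,x_v$ and a vertex $t_e$ adjacent to $y_u,y_v$. Let $U_i$ be the set of these $2m$ vertices. Join all pairs in $U_i$ except the pairs $s_et_e$. Finally, join every vertex of $U_i$ to all of $J_i\cup J_{i+1}\cup\{z_0,\dots,z_n\}$. We introduce three kinds of demands. For the first two, let $F$ be a set of special edges.

\emph{Edge demands.} The vertices $s_e$ and $t_e$ have $6m+n+1$ common neighbours. Demand $6m+n+2$ paths between them. After the common neighbours are removed, the only $s_e$-$t_e$ paths are $s_ex_uy_ut_e$ and $s_ex_vy_vt_e$. So this demand holds in $G-F$ exactly when $F$ does not contain both $x_uy_u$ and $x_vy_v$.

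\emph{Ring demands.} Choose a vertex $g_i\in J_i$ for each $i$, and demand $4m+1$ paths between $g_i$ and $g_{i+1}$. If $F$ meets two gadgets $i\ne i'$, then the $4m$ vertices of $U_i\cup U_{i'}$ separate $g_i$ from $g_{i+1}$ in $G-F$. On the other hand, each gadget provides $2m$ disjoint connections between its two sets $J_i,J_{i+1}$, and one more if $F$ does not meet it. If $F$ meets at most one gadget, then the two directions around the ring together provide at least $4m+1$ paths. So the ring demands hold exactly when $F$ meets at most one gadget.

\emph{Protecting demands.} Every non-special edge lies in a triangle of non-special edges. Subdivide each non-special edge once, and demand two paths between the new vertex and one of its neighbours. Subdivision does not change the connectivity between old vertices. The triangles show that the new demands hold whenever only special edges are deleted. Deleting any other edge leaves a new vertex with degree one, which violates its demand.

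Hence a set of edges can be deleted exactly when it consists of special edges of a single gadget $i$ that correspond to an independent set of $\Gamma_i$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}.}
\textsc{Independent Set} is $\mathsf{NP}$-hard and $\mathsf{W}[1]$-hard on graphs with at least two edges and no isolated vertex. Applying Lemma~\ref{lem:compose} to three copies of one instance proves $\mathsf{W}[1]$-hardness in $k$.

Now apply the lemma to any number of instances with the same $n$, $m$ and $k\le n$. The output is a yes-instance exactly when some input is, and $k+r=O(n+m)$. This is an OR-cross-composition. An OR-cross-composition from an $\mathsf{NP}$-hard problem rules out polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$~\cite{BJK}. \qed

\section{Conclusion}\label{sec:conc}

On undirected graphs, the deletion version of SNDP is fixed-parameter tractable in $k+r$ for arbitrary demands and weights, under all three standard notions of connectivity. Several questions remain.
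\begin{itemize}
\item[\textbf{(a)}] Is the edge- or element-connectivity version fixed-parameter tractable in $k$ alone? Our algorithm spends one level of recursion on each demand value, and our hardness proof relies on vertex separators.
\item[\textbf{(b)}] The polynomial in our exponent has large degree. Can general demands be handled in time $2^{O(k\log(kr))}n^{O(1)}$, as uniform edge-connectivity demands can?
\item[\textbf{(c)}] Is there a polynomial compression in $k+r$ for edge-connectivity, or in $k$ for each fixed $r$?
\end{itemize}

\end{document}
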